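\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HC}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\Br}{\mathrm{Br}}
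\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\colim}{colim}

\title[Descent for Drinfeld centralizers]{Descent for Drinfeld centralizers and the center of the Hecke category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a descent theorem for the derived Drinfeld centralizers of the Hecke category of an arbitrary Coxeter group $W$, in characteristic zero. Morphisms in such a centralizer are the derived $W$-invariants of morphisms in the centralizer of the polynomial ring.

When $W$ has no finite or affine factor, we use this to determine the whole derived Drinfeld center. It is the category of perfect modules over a dg algebra with cohomology $H^\bullet(W,\Sym(V\oplus V^*))$, where $V$ is the realization.

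We also prove a converse to the theorem of Elias and Hogancamp on the full twist. For the Soergel bimodules of an irreducible Coxeter group, an invertible central complex is a shift of a power of the full twist if $W$ is finite, and a shift of the unit otherwise.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Drinfeld centralizers}

Suppose that a group $W$ acts on a commutative ring $R$, and let $M$ be a bimodule over $R\rtimes W$. An element of $M$ commutes with $R\rtimes W$ exactly when it commutes with $R$ and is fixed under conjugation by $W$. In derived form, the Hochschild cochains of $R\rtimes W$ with values in $M$ are the derived $W$-invariants of those of $R$.

Now let $(W,S)$ be a Coxeter system of finite rank, with a realization $V$ over a field $\kk$. Let $\HC$ be its Hecke category, and let $R=\Sym(V)$ be the endomorphism ring of the unit $\one$. The Hecke category is not a crossed product, since Rouquier complexes satisfy only the relations of the braid group. We show that the formula above holds nevertheless, for morphisms between central objects. Outside \S\ref{s:setup} and \S\ref{s:resolution} we assume that $\kk$ has characteristic zero and that the finite parabolic subgroups of $W$ act faithfully on $V$.

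Let $\CC$ be the ind-completion of the monoidal dg category of bounded complexes over $\HC$. For $J\subset S$ let $\CC_J\subset\CC$ be the analogous category for the parabolic subgroup $W_J$. Thus $\CC_\emptyset$ is the derived category of graded $R$-modules.

\begin{definition}
For a $\CC_J$-bimodule category $\MC$, the \emph{derived Drinfeld centralizer} of $\CC_J$ in $\MC$ is the $\infty$-category of bimodule functors
\[
\ZC_J(\MC):=\Fun_{\CC_J\text{-}\CC_J}(\CC_J,\MC).
\]
We put $\ZC:=\ZC_S(\CC)$. The \emph{derived Drinfeld center of the Hecke category} is the full subcategory $\ZC^b\subset\ZC$ of objects whose value at $\one$ is a bounded complex, that is, a compact object.
\end{definition}

An object of $\ZC_J(\MC)$ consists of an underlying object $Z\in\MC$ and equivalences $\tau_X\colon Z\star X\to X\star Z$, coherently natural and multiplicative in $X\in\CC_J$. We write $\uHom^y$ for morphism complexes in $\ZC_\emptyset(\MC)$, where one centralizes only the polynomial ring. The notation refers to the $y$-ification of Gorsky and Hogancamp \cite{GH}. Passing from $\uHom$ to $\uHom^y$ adjoins polynomial variables $y\in V^*$ of cohomological degree $2$; see Lemma~\ref{lem:y}.

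\begin{theorem}\label{thm:descent}
Let $\MC$ be any $\CC$-bimodule category and let $Z,Z'\in\ZC_S(\MC)$. Then $W$ acts naturally on the complex $\uHom^y(Z,Z')$, and
\[
\uHom_{\ZC_S(\MC)}(Z,Z')\simeq R\Gamma\big(W,\uHom^y(Z,Z')\big).
\]
\end{theorem}

Here $R\Gamma(W,-)$ denotes derived invariants. The theorem is proved in \S\ref{s:descent}.

\begin{remark}
Our definition is that of Ben-Zvi, Francis and Nadler \cite{BFN}. Elias and Hogancamp \cite{EH} study centralizers of the homotopy category $\KC^b(\HC)$, which we call \emph{naive}, together with an $A_\infty$ refinement. We neither use nor prove a comparison with their $A_\infty$ model. An object of $\ZC^b$ gives an object of the naive center. Theorem~\ref{thm:center}(1) and Theorem~\ref{thm:invertible} below apply to the naive center, and hence to each of its refinements.
\end{remark}

\subsection{Applications to the center}

Let $\EC:=\uHom_\ZC(\one,\one)$, a dg algebra with an additional internal grading. It is the derived analogue of the Davydov--Yetter complex of $\HC$. We place $V$ in internal degree $2$ and $V^*$ in internal degree $-2$.

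\begin{theorem}\label{thm:unit}
For every Coxeter system there is an isomorphism of graded vector spaces
\[
H^n(\EC)\cong\bigoplus_{p+2j=n}H^p\big(W,\,R\otimes\Sym^j(V^*)\big).
\]
\end{theorem}

We say that $W$ has \emph{indefinite type} if none of its irreducible factors is finite or affine. For these groups $\EC$ determines the entire center.

\begin{theorem}\label{thm:center}
Let $W$ have indefinite type.
\begin{enumerate}
\item Let $Z\in\KC^b(\HC)$ commute, up to homotopy equivalence, with the Rouquier complex of each simple reflection. Then $Z$ is equivalent to a complex of sums of shifts of $\one$.
\item Every object of $\ZC^b$ is a finite iterated extension, in $\ZC^b$, of shifts of $\one$. Hence $\ZC^b$ is equivalent to the category of perfect graded dg modules over $\EC$.
\end{enumerate}
\end{theorem}

These are proved in \S\ref{s:unit} and \S\ref{s:center}. The full twist and Gaitsgory's central sheaves \cite{Ga} show that finite and affine factors have to be excluded. Although it is generated by the unit, the center in indefinite type can be large.

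\begin{example}
Let $W=PGL_2(\mathbb{Z})$, the triangle group $(2,3,\infty)$, and let $V$ be its real geometric representation. As a representation of $PSL_2(\mathbb{Z})$ we have $V=\Sym^2\mathbb{R}^2$, and the harmonic part of $\Sym^aV$ is $\Sym^{2a}\mathbb{R}^2$. By the Eichler--Shimura isomorphism, the part of $H^1(\EC)$ of internal degree $2a$ contains a copy of the cusp forms of weight $2a+2$. For instance, the cusp form of weight $12$ gives a nonsplit central structure on $\one\oplus\one(10)$.
\end{example}

For finite $W$ without parabolic subgroups of type $H_3$, Elias and Hogancamp \cite{EH} proved that the full twist $\FT$ is central. In \S\ref{s:invertible} we prove the converse, in all types.

\begin{theorem}\label{thm:invertible}
Let $W$ be irreducible, let $\kk=\mathbb{R}$, and let $V$ be the reflection faithful realization used in \cite{EW1}. Let $X\in\KC^b(\HC)$ be an invertible complex which underlies an object of the naive center. If $W$ is finite then $X\simeq\FT^{n}(i)[j]$ for some integers $n,i,j$. If $W$ is infinite then $X\simeq\one(i)[j]$.
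\end{theorem}

\begin{remark}
For Weyl groups the center is a category of character sheaves \cite{BN,BFO}; the graded version is due to Ho and Li \cite{HL}. For affine Weyl groups it is described by coherent sheaves on a commuting stack \cite{BNP}, through the equivalence of \cite{Be}. We know of no earlier computation in indefinite type. There the closest result is the theorem of Marquis and Raum \cite{MR} that the Hecke \emph{algebra} has trivial center, which Chen \cite{Ch} extended to centralizers. Our proof of Theorem~\ref{thm:center}(1) is independent of theirs.

In affine type, Theorem~\ref{thm:unit} has the same form as the formula of Li, Nadler and Yun \cite{LNY} for the endomorphisms of the Whittaker object in the cocenter. The endomorphisms of the unit in the derived trace were computed by Gorsky, Hogancamp and Wedrich \cite{GHW}.
\end{remark}

\begin{remark}
We do not claim that $\EC$ is formal as an algebra. We also do not classify the invertible complexes which are not central.
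\end{remark}

\subsection{The Springer object}

The forgetful functor $\ZC\to\ZC_J(\CC)$ has a left adjoint. Let $Q_J$ be its value on $\one$. We call $Q:=Q_\emptyset$ the \emph{Springer object}, after its counterpart for Weyl groups. Theorem~\ref{thm:descent} comes from the following statement, restated and proved as Theorem~\ref{thm:coinv}.

\begin{theorem}
The group $W$ acts on $Q\in\ZC$, and the homotopy coinvariants are $\one$.
\end{theorem}

The main observation is that each $Q_J$ is an ordinary module over $\HC$, torsion free over $R$. This disposes of the higher homotopies, and lets us test identities over the fraction field of $R$. The same calculation constructs the central structure on the full twist for every finite Coxeter group, including those containing $H_3$ (Corollary~\ref{cor:FT}).

\section{Rouquier complexes and centralizers}\label{s:setup}

\subsection{The Hecke category}

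The category $\HC$ may be the diagrammatic category of \cite{EW2}, under the hypotheses of \cite[\S3.1]{EH}, or Abe's category of bimodules \cite{Abe}. We adjoin grading shifts, direct sums and summands. We often omit the symbol $\star$. The complex $\uHom(X,Y)$ includes all cohomological and internal degrees, and $[X,Y]$ denotes its cohomology. Both are $R$-modules by right multiplication.

Let $F_s=(B_s\to\one(1))$ and $F_s^{-1}=(\one(-1)\to B_s)$, with $B_s$ in degree zero. Let $\Br$ be the braid group of $W$. For a reduced expression $w=s_1\cdots s_n$ put
\[
\Delta_w=F_{s_1}\cdots F_{s_n},\qquad \nabla_w=F_{s_1}^{-1}\cdots F_{s_n}^{-1},\qquad L_w=\nabla_w\Delta_w^{-1}=\nabla_w\nabla_{w^{-1}}.
\]
For finite $W$ we have $L_{w_0}=\FT^{-1}$. We use the following known facts.

\begin{enumerate}
\item[(H1)] Each $B_s$ is self-dual, $[\one,\one]=R$, and morphism spaces in $\HC$ are free $R$-modules of finite rank \cite{EW2,Abe}.
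\item[(H2)] Rouquier complexes define a monoidal functor $F\colon\Br\to\KC^b(\HC)$. If $\beta\in\Br$ maps to $w\in W$, then $\id_{F(\beta)}\star r\simeq w(r)\star\id_{F(\beta)}$ for $r\in R$. See \cite{Ro} and \cite[\S\S3.2--3.3]{EH}.
\item[(H3)] We have $[\Delta_x,\nabla_y]=0$ for $x\ne y$, and $[\Delta_x,\nabla_x]\cong R$, generated in bidegree zero. See \cite{LW}, \cite[\S6]{ARV}, and \cite[\S2]{Sa} for Abe's category.
\item[(H4)] Killing all $B_s$ and all polynomials of positive degree defines a monoidal functor $\Res$ from $\HC$ to graded vector spaces; compare \cite[\S3.3]{EH}.
\end{enumerate}

The category $\CC$ is the derived category of graded right $\HC$-modules. It has a standard t-structure, for which the functors $\uHom(B,-)$ with $B\in\HC$ are t-exact. By (H1) the inclusion $\CC_\emptyset\subset\CC$ is t-exact.

\begin{definition}
An object $Y\in\CC$ is a \emph{lattice} if, for all $B\in\HC$, the module $[B,Y]$ lies in cohomological degree zero and is torsion free over $R$. It is \emph{torsion} if right multiplication by some nonzero element of $R$ is null-homotopic on $Y$.
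\end{definition}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item The Bott--Samelson objects of length at most $n$, the $\Delta_w$ with $\ell(w)\le n$, and the $\nabla_w$ with $\ell(w)\le n$ generate the same subcategory $\CC^{\le n}$ under shifts and cones.
\item There is a generator $\psi_w$ of $[\Delta_w,\nabla_w]$ whose cone is torsion and lies in $\CC^{\le\ell(w)-1}$.
\item The object $L_w$ is a lattice, and $[\one,L_w]\cong R$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are triangles $F_s\to B_s\to\one(1)$ and $\one(-1)\to B_s\to F_s^{-1}$. Using the first if $ws>w$ and the second otherwise, we see that $\Delta_wB_s$ is an extension of grading shifts of $\Delta_w$ and $\Delta_{ws}$. The analogous statement holds for $\nabla_wB_s$. Part (1) follows by induction on $n$.

It also follows that $\Delta_{w^{-1}}B$ is an iterated extension of grading shifts of objects $\Delta_u$, for any Bott--Samelson object $B$. Since $[B,L_w]=[\Delta_{w^{-1}}B,\nabla_{w^{-1}}]$, part (3) follows from (H3).

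The identity of $B_s$ defines $\psi_s\colon F_s\to F_s^{-1}$, whose cone is equivalent to the cone of $\alpha_s\colon\one(-1)\to\one(1)$. Put $\psi_w=\psi_{s_1}\star\cdots\star\psi_{s_n}$. Its cone is an iterated extension of products of $n-1$ factors $F_s^{\pm1}$ with the cone of one simple root. So the cone lies in $\CC^{\le n-1}$, and it is torsion by (H2). As $\nabla_w$ is not torsion, $\psi_w\neq0$. Thus $\psi_w$ is a generator.
\end{proof}

\subsection{Induction}

Our large categories are presentable, stable and linear over complexes of graded vector spaces, and functors between them preserve colimits. By (H1) each $\CC_J$ is rigid. So a colimit-preserving right adjoint of a module functor is again a module functor, and relative tensor products of the categories $\CC_J$ are compactly generated by the objects $X\boxtimes Y$ with $X,Y$ compact \cite[Chapter~1, \S\S8--9]{GR}. The forgetful functors $\ZC_J(\MC)\to\MC$ are conservative and preserve colimits.

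Let $I\subset J$. We have
\[
\ZC_I(\MC)=\Fun_{\CC_J\text{-}\CC_J}(\CC_J\otimes_{\CC_I}\CC_J,\MC),
\]
and the forgetful functor $\ZC_J(\MC)\to\ZC_I(\MC)$ is precomposition with the multiplication $m\colon\CC_J\otimes_{\CC_I}\CC_J\to\CC_J$. Since $m$ preserves compact objects, its right adjoint $m^R$ is a bimodule functor. Precomposition with $m^R$ is then \emph{left} adjoint to the forgetful functor. We denote it by $\Ind_I^J$. By construction it commutes with postcomposition by bimodule functors $\MC\to\MC'$.

Put $Q_J=\Ind_J^S(\one)\in\ZC$. These objects corepresent a diagram of functors, and so form a diagram indexed by the subsets of $S$, with $Q_\emptyset=Q$ and $Q_S=\one$. The underlying object of $Q_J$ is $m_Jm_J^R(\one)$, where
\[
m_J\colon\NC_J:=\CC\otimes_{\CC_J}\CC\longrightarrow\CC
\]
is the multiplication.

\subsection{Centralizing the polynomial ring}

The category $\ZC_\emptyset(\CC_\emptyset)$ consists of graded dg modules over
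\[
\Lambda:=R\otimes^L_{R\otimes R}R\simeq R\otimes\textstyle\bigwedge(V),
\]
where the exterior generators have cohomological degree $-1$ \cite{BFN}. Its unit is the module $R$. The right adjoint $\uHom(\one,-)$ of $\CC_\emptyset\subset\CC$ is a bimodule functor. So for $Y\in\ZC_\emptyset(\CC)$ the complex $\uHom(\one,Y)$ is a $\Lambda$-module, and
\[
\uHom^y(\one,Y)\simeq\RHom_\Lambda\big(R,\uHom(\one,Y)\big).
\]
Call $Y$ \emph{untwisted} if this $\Lambda$-module is the restriction, along $\Lambda\to R$, of a bounded complex $P$ of $R$-modules.

\begin{lemma}\label{lem:y}
If $Y$ is untwisted then $\uHom^y(\one,Y)\simeq P\otimes\Sym(V^*)$, with $V^*$ in cohomological degree $2$ and internal degree $-2$. The forgetful map to $P$ kills $V^*$. If $[\one,Y]$ lies in a single cohomological degree, then $Y$ is untwisted.
\end{lemma}

\begin{proof}
The first two statements follow from the Koszul resolution of $R$ over $\Lambda$. The last holds because $\Lambda$ lies in nonpositive degrees and $H^0(\Lambda)=R$.
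\end{proof}

\subsection{Conjugation by Rouquier complexes}

Let $Z\in\ZC_J(\CC)$ and $f\in[\one,Z]$. For an invertible object $X\in\CC_J$ define $X\cdot f\in[\one,Z]$ by
\[
\tau_X\circ\big((X\cdot f)\star\id_X\big)=\id_X\star f.
\]
Here we regard $f$ as a map of degree zero to a shift of $Z$. Taking $X=F(\beta)$ gives an action of the braid group of $W_J$ on $[\one,Z]$. It is semilinear over $R$ by (H2), and it commutes with morphisms in $\ZC_J(\CC)$. For $Z=\one$ it is the given action on $R$.

\begin{lemma}\label{lem:conj}
We have $\Res(\beta\cdot f)=\Res(f)$. If $[\one,Z]$ is torsion free, then the action factors through $W_J$.
\end{lemma}

\begin{proof}
For a morphism $\phi\colon X\to X'$ of invertible objects, naturality of $\tau$ gives
\[
(X\cdot f)\star\phi=(X'\cdot f)\star\phi.
\]
Take for $\phi$ the inclusion $\one(1)[-1]\to F_s$. Then $X\cdot f=f$ and $\Res(\phi)$ is invertible, which proves the first claim.

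Next take $\phi=\psi_s$, and put $g=F_s\cdot f-F_s^{-1}\cdot f$. We find that $g$ becomes zero after composition with $Z\to Z\star F_s^{-2}$. The fiber of this map is torsion, so $g$ is a torsion element of $[\one,Z]$. This proves the second claim.
\end{proof}

\section{A resolution of the unit}\label{s:resolution}

Let $W^J$ be the set of shortest representatives of the cosets in $W/W_J$.

\begin{proposition}\label{prop:filtration}
Each $Q_J$ is a lattice. For $B\in\HC$ the module $[B,Q_J]$ has an exhaustive increasing filtration, natural in $B$, with
\[
\gr^n[B,Q_J]=\bigoplus_{x\in W^J,\ \ell(x)=n}[B,L_x]\qquad(n\ge0).
\]
For $I\subset J$ the map $[B,Q_I]\to[B,Q_J]$ is filtered. On the associated graded it is the projection onto the summands indexed by $W^J\subset W^I$.
\end{proposition}

\begin{proof}
Let $\pi\colon\CC\to\CC_J$ be right adjoint to the inclusion. For $x\in W^J$ let $r_x\colon\NC_J\to\CC$ be right adjoint to $\Delta_x\boxtimes-$. This adjunction is a base change of the $\CC_J$-linear adjunction between $\Delta_x\star-\colon\CC_J\to\CC$ and $\pi(\Delta_x^{-1}\star-)$. Hence
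\[
r_x(X\boxtimes Y)=\pi(\Delta_x^{-1}X)\star Y.
\]
For $x,x'\in W^J$ and $u\in W_J$ we have $[\Delta_u,\Delta_x^{-1}\nabla_{x'}]=[\Delta_{xu},\nabla_{x'}]$. By (H3) this vanishes unless $x=x'$ and $u=1$. Therefore
\begin{equation}\label{eq:orth}
r_x(\nabla_{x'}\boxtimes Y)=0\quad\text{for }x\neq x',\qquad \psi_x\colon Y\xrightarrow{\ \sim\ }r_x(\nabla_x\boxtimes Y).
\end{equation}

Let $\NC_J^{\le n}$ be the localizing subcategory generated by the objects $X\boxtimes Y$ with $X\in\CC^{\le n}$. Factors from $\CC_J$ can be moved across $\boxtimes$. So by Lemma~\ref{lem:basic}(1) it is generated by the $\Delta_x\boxtimes Y$, and also by the $\nabla_x\boxtimes Y$, where $x\in W^J$ and $\ell(x)\le n$.

For $G\in\NC_J$ let $G^{\le n}\to G$ be the universal map from $\NC_J^{\le n}$. Then $G=\colim G^{\le n}$. Let $G^n$ be the cone of $G^{\le n-1}\to G^{\le n}$. It lies in $\NC_J^{\le n}$ and is right orthogonal to $\NC_J^{\le n-1}$. If $\ell(x)=n$, then $r_xG^n=r_xG$ by \eqref{eq:orth}. By Lemma~\ref{lem:basic}(2) the counit $\Delta_x\boxtimes r_xG\to G^n$ extends uniquely along $\psi_x$. We obtain a map
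\begin{equation}\label{eq:gr}
\bigoplus_{x\in W^J,\ \ell(x)=n}\nabla_x\boxtimes r_xG\longrightarrow G^n.
\end{equation}
By \eqref{eq:orth} it becomes invertible under every $r_{x'}$ with $\ell(x')\le n$. Hence it is invertible.

Now take $G=G_J:=m_J^R(\one)$. Then $r_xG_J=\Delta_x^{-1}$, so $m_J(G_J^n)$ is the sum of the $L_x$ with $x\in W^J$ of length $n$. These are lattices by Lemma~\ref{lem:basic}(3). Applying $[B,m_J(-)]$ to the filtration of $G_J$ thus gives short exact sequences, and the first two assertions follow.

The map $Q\to Q_J$ is $m_J$ applied to the counit $p(G_\emptyset)\to G_J$, where $p\colon\NC_\emptyset\to\NC_J$ is the projection. Since $p(\NC_\emptyset^{\le n})\subset\NC_J^{\le n}$, this map is filtered. Consider the induced map $\nabla_w\boxtimes\Delta_w^{-1}\to G_J^n$, for $\ell(w)=n$. If $w\notin W^J$, its source lies in $\NC_J^{\le n-1}$, so it vanishes. If $w\in W^J$, its composite with $\psi_w$ comes from the map $\Delta_w\boxtimes\Delta_w^{-1}\to G_J$ adjoint to $\Delta_w\Delta_w^{-1}\to\one$. By uniqueness it is the inclusion of the summand indexed by $w$ in \eqref{eq:gr}.

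This proves the last assertion for $I=\emptyset$. In particular $[B,Q]\to[B,Q_I]$ is surjective on each step of the filtration, and the general case follows.
\end{proof}

Let $\SC$ be the poset of subsets $J\subset S$ for which $W_J$ is finite.

\begin{theorem}\label{thm:colim}
The map $\colim_{J\in\SC}Q_J\to\one$ is an equivalence in $\ZC$.
\end{theorem}

\begin{proof}
It suffices to apply $\uHom(B,-)$ for each $B\in\HC$. The colimit is then computed by the complex
\[
\bigoplus_{J_0\subsetneq\cdots\subsetneq J_p}[B,Q_{J_0}].
\]
Let $D(w)$ be the right descent set of $w$, and put $\SC_w=\{J\in\SC: J\cap D(w)\neq\emptyset\}$. Then $w\in W^J$ exactly when $J\notin\SC_w$. By Proposition~\ref{prop:filtration} the associated graded complex is
\[
\bigoplus_{w\in W}[B,L_w]\otimes C_\bullet(\SC,\SC_w),
\]
where $C_\bullet$ denotes relative chains on the nerves. The poset $\SC$ has a least element, so it is contractible. If $w\neq1$ then $D(w)\in\SC_w$, and the inclusions $J\supset J\cap D(w)\subset D(w)$ contract $\SC_w$. So only $w=1$ contributes. It contributes $[B,\one]$, which maps isomorphically to $[B,Q_S]$.
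\end{proof}

\begin{corollary}\label{cor:FT}
Let $W$ be finite and nontrivial. The fiber of $\colim_{J\subsetneq S}Q_J\to\one$ has underlying object $\FT^{-1}[|S|-1]$. In particular $\FT$ lifts to $\ZC^b$.
\end{corollary}

\begin{proof}
Repeat the argument with the poset of proper subsets of $S$. Nothing changes for $w\neq w_0$. The subposet attached to $w_0$ consists of the nonempty proper subsets, and is a sphere of dimension $|S|-2$. So the cohomology of the fiber is the $\HC$-module $[-,L_{w_0}]$, in degree $1-|S|$. Thus $\FT^{-1}$ underlies a bimodule autoequivalence of $\CC$, and $\FT$ underlies its inverse.
\end{proof}

\begin{remark}
The argument with descent sets is the one Davis uses for the homology of his complex \cite[Chapter~8]{Da}. For sheaves on a Kac--Moody group, the analogue of Theorem~\ref{thm:colim} follows from the colimit theorem of Tao and Travkin \cite{TT}. Corollary~\ref{cor:FT} is a counterpart of the Deligne--Lusztig involution on character sheaves \cite{YD}. Over a field it gives the centrality of the full twist in Abe's category, which was conjectured by Sandvik \cite[Conjecture~1.2]{Sa}.
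\end{remark}

\section{The descent theorem}\label{s:descent}

\subsection{The action of $W$}

Let $\iota\colon\one\to Q$ be the unit of adjunction, a morphism in $\ZC_\emptyset(\CC)$. Let $\varepsilon\colon Q\to\one$ be the counit, a morphism in $\ZC$. We have $\varepsilon\iota=\id$.

Let $Y\in\ZC$ be a lattice. By adjunction and Lemma~\ref{lem:y}, the complex $\uHom_\ZC(Q,Y)$ has no cohomology in negative degrees, and
\begin{equation}\label{eq:yoneda}
H^0\uHom_\ZC(Q,Y)\xrightarrow{\ \sim\ }[\one,Y],\qquad\phi\mapsto\phi\iota.
\end{equation}
In particular the space of maps from any summand of $Q$ to $Y$ is discrete.

By Lemma~\ref{lem:conj}, $[\one,Q]$ is a module over $R\rtimes W$. For $a\in R\rtimes W$ let $\rho(a)$ be the endomorphism of $Q$ with $\rho(a)\iota=a\cdot\iota$. Morphisms in $\ZC$ commute with the action, so
\begin{equation}\label{eq:rho}
\rho(a)(b\cdot\iota)=ba\cdot\iota.
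\end{equation}
Thus $\rho$ is an anti-homomorphism. Since the space of endomorphisms of $Q$ is discrete, $\rho$ defines a homotopy coherent right action of $W$ on $Q\in\ZC$. We have $\varepsilon\rho(w)=\varepsilon$ by \eqref{eq:yoneda}.

For $J\in\SC$ put $e_J=|W_J|^{-1}\sum_{w\in W_J}w$, and let $Qe_J$ be the image of the idempotent $\rho(e_J)$.

\begin{proposition}\label{prop:finite}
For $J\in\SC$ the map $Q\to Q_J$ is $W_J$-invariant, and it identifies $Qe_J$ with $Q_J$.
\end{proposition}

\begin{proof}
Suppose first that $W$ is finite and $J=S$. We claim that the map
\[
R\rtimes W\to[\one,Q],\qquad a\mapsto a\cdot\iota,
\]
is bijective. Suppose that $a\cdot\iota=0$. By \eqref{eq:rho} we have $ar\cdot\iota=0$ for all $r\in R$. Applying $\varepsilon$ shows that $a$ acts by zero on $R$. As $W$ acts faithfully, $a=0$ by the linear independence of automorphisms. By Proposition~\ref{prop:filtration} and Lemma~\ref{lem:basic}(3), both sides are free over $R$ on $|W|$ generators of degree zero. The claim follows.

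Hence $[\one,Qe_S]=Re_S\cdot\iota$, which $\varepsilon$ maps isomorphically to $R$. So in $\CC$ we have $Qe_S\simeq\one\oplus K$ with $[\one,K]=0$. It remains to show that $K=0$.

Consider the objects $Y$ for which the composition map
\[
[\one,Y]\otimes_R[B,\one]\to[B,Y]
\]
becomes invertible over the fraction field of $R$, for all $B\in\HC$. They form a thick subcategory, which contains $\one$ and all torsion objects. By Lemma~\ref{lem:basic}(2) it contains each $L_w$. So it contains $Q$, and also $K$. Thus $[B,K]$ is a torsion module. But $K$ is a summand of a lattice, so $[B,K]=0$ for all $B$.

In general, apply this case to the Springer object $Q'=\Ind_\emptyset^J(\one)$ of $W_J$, with its maps $\iota',\varepsilon',\rho'$. We have $Q=\Ind_J^SQ'$, and $Q\to Q_J$ is $\Ind_J^S(\varepsilon')$. The unit $u\colon Q'\to Q$ is a morphism in $\ZC_J(\CC)$ with $u\iota'=\iota$. So for $w\in W_J$,
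\[
\Ind_J^S(\rho'(w))\,\iota=u\,\rho'(w)\,\iota'=u(w\cdot\iota')=w\cdot\iota.
\]
Hence $\Ind_J^S(\rho'(w))=\rho(w)$. The proposition follows by applying $\Ind_J^S$ to $Q'e_J\simeq\one$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:descent}}

\begin{theorem}\label{thm:coinv}
The map $Q\otimes^L_{\kk W}\kk\to\one$ induced by $\varepsilon$ is an equivalence in $\ZC$.
\end{theorem}

\begin{proof}
We have $Qe_J=Q\otimes^L_{\kk W}\kk[W/W_J]$ for $J\in\SC$. The isomorphisms of Proposition~\ref{prop:finite} are compatible with the split surjections from $Q$. So they are compatible with the transition maps and with the maps to $\one$. The mapping spaces involved are discrete, and hence these isomorphisms form an equivalence of diagrams over $\one$. By Theorem~\ref{thm:colim},
\[
\one\simeq\colim_{J\in\SC}Q_J\simeq Q\otimes^L_{\kk W}\colim_{J\in\SC}\kk[W/W_J].
\]
The last homotopy colimit is the chain complex of the poset of cosets $wW_J$ with $J\in\SC$. The nerve of this poset is the Davis complex, which is contractible \cite[Chapter~8]{Da}.
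\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Postcomposition with the bimodule functor $Z\colon\CC\to\MC$ gives a colimit-preserving functor $\ZC\to\ZC_S(\MC)$. It sends $\one$ to $Z$ and $Q$ to $\Ind_\emptyset^S(Z)$. So $W$ acts on $\Ind_\emptyset^S(Z)$, with homotopy coinvariants $Z$. Now apply $\uHom_{\ZC_S(\MC)}(-,Z')$ and use adjunction.
\end{proof}

\begin{remark}\label{rmk:compatible}
For $Z\in\ZC$, the forgetful map $H^\bullet\uHom^y(\one,Z)\to[\one,Z]$ intertwines the action of $W$ with conjugation by Rouquier complexes. Indeed, $\phi\rho(w)\iota=\phi(w\cdot\iota)=\beta\cdot(\phi\iota)$ for any braid $\beta$ over $w$.
\end{remark}

\section{Endomorphisms of the unit}\label{s:unit}

Put $A=\uHom^y(\one,\one)$, a complex of $W$-modules. By Theorem~\ref{thm:descent} we have $\EC\simeq R\Gamma(W,A)$. Let $H=R\otimes\Sym(V^*)$, with zero differential and the natural action of $W$. Theorem~\ref{thm:unit} will follow once we know that $A\simeq H$ in the derived category of $W$-modules. We first prove this over the braid group, and then average.

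\begin{lemma}\label{lem:braidformal}
We have $A\simeq H$ in the derived category of graded $\Br$-modules.
\end{lemma}

\begin{proof}
The space of automorphisms of a Rouquier complex is the discrete group $\kk^\times$. So the functor in (H2) lifts to a monoidal functor of $\infty$-categories $\Br\to\CC$. Conjugation gives an action of $\Br$ on $\CC$ which preserves $\CC_\emptyset$. The monoidal autoequivalences of $\CC_\emptyset$ form the discrete group of graded automorphisms of $R$. So by (H2) the action on $\CC_\emptyset$ is the one induced by $\Br\to GL(V)$.

The forgetful functor $\ZC\to\ZC_\emptyset(\CC)$ is equivariant, and the half-braidings $\tau$ trivialize the action on $\ZC$. Hence $\Br$ acts on $\uHom^y(\one,Y)$, functorially in $Y\in\ZC$. By the Yoneda lemma this comes from an action on $Q$, in which $\beta$ sends $\iota$ to $\beta\cdot\iota$. By \eqref{eq:yoneda} and discreteness, it is the pullback of the action $\rho$.

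Taking $Y=\one$, we find that the restriction of $A$ to $\Br$ is the endomorphism complex $\RHom_\Lambda(R,R)$ of the unit of $\ZC_\emptyset(\CC_\emptyset)$, with the action through $GL(V)$. The quasi-isomorphism $\Lambda\simeq R\otimes\bigwedge(V)$ and the Koszul resolution are both $GL(V)$-equivariant. This proves the lemma.
\end{proof}

\begin{lemma}\label{lem:average}
For any complex $U$ of $W$-modules, $H^0(W,U)$ and $H^0(\Br,U)$ have the same image in $H^0(U)$.
\end{lemma}

\begin{proof}
Give the Davis complex $\Sigma$ its decomposition into Coxeter cells, one for each coset $wW_J$ with $J\in\SC$. Its cellular chains form a projective resolution of $\kk$ over $\kk W$.

We recall the Salvetti complex $\mathrm{Sal}$; see \cite{Pa}. It has a cell $(P,v)$ for each cell $P$ of $\Sigma$ and each vertex $v$ of $P$. This cell is a copy of $P$, and its face over $P'\subset P$ is $(P',v')$, where $v'$ is the vertex of $P'$ nearest to $v$. The group $W$ acts freely, and $\pi_1(\mathrm{Sal}/W)=\Br$.

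Each vertex of $P'$ is nearest to the same number of vertices of $P$, namely the index of the corresponding parabolic subgroups. So sending an oriented cell $P$ to the average of the cells $(P,v)$ defines an equivariant chain map $C_\bullet(\Sigma)\to C_\bullet(\mathrm{Sal})$. It is the identity on vertices. We obtain maps
\[
H^0(\Br,U)\to H^0_W(\mathrm{Sal};U)\to H^0_W(\Sigma;U)=H^0(W,U)
\]
which commute with the maps to $H^0(U)$. This gives one inclusion, and inflation gives the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unit}]
Let $U$ be the complex of linear maps $H\to A$ of internal degree zero. Lemma~\ref{lem:braidformal} gives a class in $H^0(\Br,U)$ whose image in $H^0(U)$ is a quasi-isomorphism. By Lemma~\ref{lem:average} there is such a class in $H^0(W,U)$. So $A\simeq H$ over $W$, and $\EC\simeq R\Gamma(W,H)$.
\end{proof}

\begin{example}
For finite $W$ we get $H^\bullet(\EC)\cong\Sym(V\oplus V^*)^W$. For any $W$, the part of $H^3(\EC)$ of internal degree zero is $H^1(W,V\otimes V^*)$, because $H^3(W,\kk)=0$. This is the space of first order deformations of the representation $V$.
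\end{example}

\section{The center in indefinite type}\label{s:center}

\subsection{Supports}

For $Z\in\KC^b(\HC)$ put $\supp Z=\{w\in W:[\Delta_w,Z]\neq0\}$. This set is finite by (H3) and Lemma~\ref{lem:basic}(1).

\begin{proposition}\label{prop:support}
Let $W$ be any Coxeter group, and suppose that $F_sZ\simeq ZF_s$ for all $s\in S$. Then any element $w$ of maximal length in $\supp Z$ has a finite conjugacy class.
\end{proposition}

\begin{proof}
The object $\Delta_yF_s^{-1}$ is $\Delta_{ys}$ if $ys<y$. Otherwise it is built from shifts of $\Delta_{ys}$ and $\Delta_y$, by means of $\psi_s$. By induction, $\Delta_z\Delta_x^{-1}$ is built from shifts of $\Delta_{zx^{-1}}$ and of objects $\Delta_y$ with $\ell(y)>\ell(z)-\ell(x)$.

Let $T=\{x\in W:\ell(xw)=\ell(x)+\ell(w)\}$. For $x\in T$ we have
\[
0\neq[\Delta_w,Z]\cong[\Delta_{xw},\Delta_xZ]\cong[\Delta_{xw},Z\Delta_x]\cong[\Delta_{xw}\Delta_x^{-1},Z].
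\]
Since $\ell(w)$ is maximal, it follows that $xwx^{-1}\in\supp Z$. So $T$ lies in finitely many left cosets of the centralizer $C$ of $w$.

Let $y\in W$. The Demazure product of $y$ and $w$ has the form $xw$ with $x\in T$. It also has the form $yw'$ with $w'\le w$. Hence
\[
W=\bigcup_{w'\le w}T\,w\,(w')^{-1}.
\]
So $W$ is covered by finitely many cosets of conjugates of $C$. By Neumann's lemma \cite{Ne}, if finitely many cosets of subgroups cover a group, then one of the subgroups has finite index. Thus $C$ has finite index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:center}(1)]
By \cite[Theorem~1.1]{Qi}, a subgroup of finite index in an irreducible, infinite, non-affine Coxeter group has trivial center. An element is central in its own centralizer. So in indefinite type only the identity has a finite conjugacy class, and $\supp Z\subset\{1\}$.

Regard the perfect complex of $R$-modules $\uHom(\one,Z)$ as an object of $\CC_\emptyset$. Its natural map to $Z$ induces an isomorphism on $[\Delta_w,-]$ for all $w$. Hence it is an equivalence.
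\end{proof}

\subsection{Central structures}

\begin{lemma}\label{lem:t}
The category $\ZC$ has a t-structure for which $\ZC\to\CC$ is t-exact.
\end{lemma}

\begin{proof}
The forgetful functor is precomposition with $m\colon\CC\otimes\CC\to\CC$. It has a left adjoint, as in \S\ref{s:setup}, and so it is monadic. The monad sends $Y$ to the image of $m^R(\one)$ under $X\boxtimes X'\mapsto XYX'$.

The complexes $\uHom(B\boxtimes B',m^R\one)=\uHom(BB',\one)$ lie in degree zero. So $m^R(\one)$ is a colimit of objects $B\boxtimes B'$ with $B,B'\in\HC$, and the monad is right t-exact. The modules over a right t-exact, colimit-preserving monad have a t-structure as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:center}(2)]
Let $Z\in\ZC^b$. By part (1) its underlying object is a perfect complex of $R$-modules. By Lemma~\ref{lem:t}, $Z$ is a finite iterated extension of shifts of objects of $\ZC$ whose underlying objects are finitely generated $R$-modules. These lie in $\ZC^b$ because $R$ is regular, and they are untwisted by Lemma~\ref{lem:y}. So we may assume that $Z$ is untwisted.

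Let $P$ be a minimal complex of graded free modules representing $Z$. We use induction on its total rank. Write $(h,g)$ for the cohomological and internal degrees. Among the bidegrees of generators of $P$ with $2h+g$ minimal, let $(h_0,g_0)$ be the one with $h$ maximal. Let $U$ be the part of $P$ of this bidegree. It is spanned by generators.

The differential of an element of $U$ involves only generators with $h=h_0+1$ and $g\le g_0-2$. There are no such generators. So $U$ consists of cycles, and $\Res=\kk\otimes_R-$ is injective on $U\subset[\one,Z]$.

By Lemma~\ref{lem:y} we have $\uHom^y(\one,Z)\simeq P\otimes\Sym(V^*)$. Multiplication by $V$ or by $V^*$ raises $2h+g$ by $2$. So in internal degree $g_0$ this complex vanishes below degree $h_0$, and its cohomology in degree $h_0$ is $U$. Theorem~\ref{thm:descent} now shows that the cohomology of $\uHom_\ZC(\one,Z)$ in bidegree $(h_0,g_0)$ is $U^W$. By Lemma~\ref{lem:conj} and Remark~\ref{rmk:compatible}, we have $U^W=U$.

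So a nonzero element $u\in U$ lifts to a morphism $\one(-g_0)[-h_0]\to Z$ in $\ZC$. Its image in $\ZC_\emptyset(\CC)$ is the restriction to $\Lambda$ of the map of complexes of $R$-modules given by $u$. The cone is therefore untwisted, and its minimal complex has smaller rank. This completes the induction.

Finally, $\ZC^b$ is closed under cones and summands. So it is the thick subcategory of $\ZC$ generated by the objects $\one(i)$. The functor $\uHom_\ZC(\one,-)$ identifies this subcategory with perfect graded $\EC$-modules.
\end{proof}

\section{Invertible central objects}\label{s:invertible}

In this section we prove Theorem~\ref{thm:invertible}, and keep its hypotheses. Since $\Res$ is monoidal, $\Res(X)$ is one-dimensional. After a shift we assume that $\Res(X)=\kk$. The minimal complex of $X$ then contains exactly one copy of $\one$, in bidegree zero. In indefinite type, Theorem~\ref{thm:center}(1) gives $X\simeq\one$. From now on $W$ is finite or affine.

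\subsection{The action on cells}

By \cite{EW1}, the indecomposable objects $B_x$ categorify the Kazhdan--Lusztig basis $b_x$ of the Hecke algebra. Moreover, a nonzero map $B_x(i)\to B_y(j)$ of degree zero is either invertible or has $i<j$.

For two-sided cells write $c'\preceq c$ if the objects indexed by $c$ lie in the tensor ideal generated by those indexed by $c'$. Let $\HC^c$ be the monoidal quotient of $\HC$ by the objects in all cells $c'\not\preceq c$. Lusztig attaches to $c$ an integer $a=a(c)$, which is positive unless $c=\{1\}$. The following facts are in \cite[Chapters 13--15, 18]{Lu}.

\begin{enumerate}
\item[(C1)] For $y,z\in c$, the object $B_zB_y\in\HC^c$ is a sum of objects $B_{y'}(j)$ with $y'\in c$ and $|j|\le a$.
\item[(C2)] If $y,y'\in c$ lie in the same left cell, there is $z\in c$ such that $B_zB_y$ contains both $B_{y'}(a)$ and $B_{y'}(-a)$. The same holds for right cells and $B_yB_z$.
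\item[(C3)] Any two elements of $c$ are joined by a chain in which consecutive elements share a left or a right cell.
\end{enumerate}

We will also use an elementary observation. Take an indecomposable summand of a term of a complex. If no component of the differential into it or out of it is invertible, then it survives in the minimal complex.

\begin{lemma}\label{lem:cell}
For $x\in c$, the complex $XB_x\in\KC^b(\HC^c)$ is equivalent to $B_{x'}(g_x)[h]$ for some $x'\in c$ and some integers $g_x$ and $h$.
\end{lemma}

\begin{proof}
Let $h^-$ and $h^+$ be the lowest and highest cohomological degrees which occur in the minimal complexes of the objects $XB_x$, for $x\in c$. Let $c^\pm$ be the set of $y\in c$ such that a shift of $B_y$ occurs in degree $h^\pm$ of one of these complexes.

Suppose that $B_y(m)$ occurs in degree $h^+$ of the minimal complex $E$ of $XB_x$. Let $y'$ lie in the left cell of $y$, and choose $z$ as in (C2). The differential into $B_y(m)$ comes from summands with shift less than $m$. By (C1), their products with $B_z$ have summands with shift less than $m+a$. So $B_{y'}(m+a)$ survives in the minimal complex of $B_zE\simeq XB_zB_x$. Hence $y'\in c^+$.

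The same argument works on the right, so $c^+=c$ by (C3). Using the shift $-a$ instead gives $c^-=c$.

Up to shift, there is therefore a common summand of the term of degree $h^-$ in some $XB_{x_1}$ and the term of degree $h^+$ in some $XB_{x_2}$. Its identity gives a chain map $XB_{x_1}\to XB_{x_2}(i)[h^+-h^-]$. By minimality it is not null-homotopic. Since $X$ is invertible, this forces $h^+=h^-$. The lemma follows, because $XB_x$ is indecomposable.
\end{proof}

\begin{lemma}\label{lem:trivial}
If $g_x=0$ for all $x\in W$, then $X\simeq\one$.
\end{lemma}

\begin{proof}
Suppose not. Choose $c$ minimal for $\preceq$ among the cells other than $\{1\}$ which occur in the minimal complex of $X$. The image of this complex in $\HC^c$ is minimal. It consists of one copy of $\one$ and a nonempty collection of summands $B_y(m)$ with $y\in c$.

Suppose that some $m$ is nonnegative, and choose $B_y(m)$ with $m$ maximal. The differential out of this summand is zero. The differential into it comes from $\one$ or from summands with smaller shift. Choose $z$ as in (C2), with $y'=y$. Since $m+a>0$, it follows from (C1) that $B_y(m+a)$ survives in the minimal complex of $B_zX\simeq XB_z$. So $g_z=m+a\neq0$, a contradiction.

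If all $m$ are negative, choose $m$ minimal. The same argument shows that $B_y(m-a)$ survives, so again $g_z\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:invertible}}

Let $\ch(X)$ be the class of $X$ in the Hecke algebra, where the shift $(1)$ acts by $v$. At $v=1$ we have $b_s=1+s$. By (H3),
\[
\ch(X)=\sum_wp_w(v)\ch(\nabla_w),
\]
where $p_w$ is the graded Euler characteristic over $R$ of $\uHom(\Delta_w,X)$.

Since $X$ is central, left and right multiplication by $r\in R$ are homotopic on $X$. So by (H2) the module $[\Delta_w,X]$ is killed by all $w(r)-r$. Comparing Hilbert series, we find that $p_w$ is divisible by $(1-v^2)^{\operatorname{rk}(w-1)}$. As $V$ is reflection faithful, this rank is at least $2$ unless $w$ is $1$ or a reflection, and it is $1$ for reflections.

Our normalization says that the character $b_s\mapsto0$ takes the value $1$ on $\ch(X)$. It follows that $\ch(X)=1$ at $v=1$, and that
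\[
\Omega(X):=\frac{\ch(X)-1}{v-1}\bigg|_{v=1}=\sum_{t}n_t(1+t),\qquad n_t\in2\mathbb{Z},
\]
where the sum is finite and runs over reflections. The element $\Omega(X)\in\mathbb{Z}W$ is central, and it is additive in $X$.

Now use Lemma~\ref{lem:cell}. Setting $v=1$ shows that $x'=x$ and that $h$ is even. The first order term then gives
\begin{equation}\label{eq:omega}
\Omega(X)\,b_x=g_x\,b_x
\end{equation}
in the cell bimodule of $c$ over $\mathbb{Z}W$. By Lemma~\ref{lem:trivial}, we conclude that $X\simeq\one$ whenever $\Omega(X)=0$.

If $W$ is affine, every reflection has an infinite conjugacy class. So $\Omega(X)=0$ and we are done.

Let $W$ be finite. We have $v^{-2}\ch(F_s)^2\equiv1-2(v-1)(1+\ch(F_s))$ modulo $(v-1)^2$. Induction along a reduced expression for $w_0$ shows that the normalized full twist has $\Omega=-2\sum_t(1+t)$. So after multiplying $X$ by a power of it, we may assume that $n_t$ vanishes on one conjugacy class of reflections. If there is only one class, we are done.

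Otherwise $W$ has type $B_n$, $F_4$ or $I_2(2m)$, and $\Omega(X)=n\sum_{t\in\mathcal{O}}(1+t)$, where $\mathcal{O}$ is the other class. Let $c$ be the cell containing $S$. By \eqref{eq:omega}, the central element $\Omega(X)$ is diagonal in the basis of the cell bimodule. The structure constants are nonnegative and connect any two basis elements, so $\Omega(X)$ acts there by a scalar.

The constituents of this bimodule are the members of the family of the reflection representation, tensored with the sign character. In the three types at hand, that family contains the reflection representation of $W/\langle\mathcal{O}\rangle$ \cite[\S6.5 and Appendix~C]{GP}. On the corresponding constituent each $t\in\mathcal{O}$ acts by $-1$, so the scalar is zero. On the constituent given by the reflection representation of $W$, the trace of $\Omega(X)$ is $2n|\mathcal{O}|$. Hence $n=0$. This completes the proof. \qed

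\end{document}
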